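\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbf{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\hull}[1]{\langle #1 \rangle}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\title[Congruence preserving functions and undecidability]{Finite generation of
congruence preserving functions is undecidable for algebras with four congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

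\begin{document}

\begin{abstract}
We prove that no algorithm decides whether the congruence preserving functions of a
finite algebra form a finitely generated clone. This remains true if the congruence
lattice is prescribed to be any finite distributive lattice other than a chain; for
chains, the clone is always finitely generated. The main step is an effective reduction
of the finite generation problem for arbitrary finitely related clones to clones
determined by two equivalence relations.
\end{abstract}
\maketitle

\section{Motivation} \label{sec:mot}

The operations that preserve all congruences of an algebra $\A$ form a clone
$\Comp(\A)$. For finite $\A$, its members of any given arity can be listed, but it may
happen that no finite list generates the whole clone; the group
$\mathbb{Z}_4 \times \mathbb{Z}_2$ is an example \cite{Ai02}. Aichinger, Lazi\'c and
Mudrinski \cite[Question~1.1]{ALM} therefore asked:

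\begin{que} \label{que:main}
For which finite algebras $\A$ does $\Comp(\A)$ have a finite set of generators?
\end{que}

The answers in the literature are mostly conditions on the congruence lattice. If this
lattice is distributive and its members permute, then the ternary functions in
$\Comp(\A)$ generate the clone \cite[Corollary~5.3]{Ai00}. In \cite{ALM}, the question is
settled for nilpotent groups, for Mal'cev algebras with a simple congruence lattice, and
for expanded groups whose congruence lattice has no interval isomorphic to the four
element Boolean lattice $\mathbb{M}_2$. In each case, one only has to test whether
certain intervals of the lattice are unions of two proper subintervals. A related
condition governs the number of congruence preserving expansions of a nilpotent algebra of
prime power order and finite type \cite{AH}. We will show that for finite algebras in
general, there is no effective criterion of any kind.

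\begin{thm} \label{thm:four}
There is no algorithm that decides, for a finite algebra $\A$ with
$\Con(\A) \cong \mathbb{M}_2$, whether $\Comp(\A)$ is finitely generated.
\end{thm}

The number of congruences is optimal: a lattice with at most three elements is a chain,
and then \cite{Ai00} applies. Theorem~\ref{thm:four} rests on a stronger fact
(Theorem~\ref{thm:reduction}): Question~\ref{que:main}, restricted to algebras with four
congruences, already contains the finite generation problem for \emph{every} finitely
related clone on a finite set.

Let us compare this with earlier work. Moore \cite{Mo} proved that it is undecidable
whether a finitely generated clone is finitely related. The undecidability of the converse
problem is recorded as a conjecture in \cite[Section~1.1]{Br}; we need it as an input, and
Section~\ref{sec:horn} supplies a proof. Arbitrary relations were encoded in bipartite
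graphs with constants by Feder and Vardi \cite{FV}, and in digraphs in \cite{FV,BDJN};
Willard \cite{Wi} translated between bipartite graphs and pairs of equivalence relations.
These constructions were designed to transfer the complexity of constraint satisfaction
problems, or the existence of operations satisfying given identities. There it is enough to
control the idempotent operations. Here we cannot make this restriction: $\Comp(\A)$
contains all constants and, in our algebras, very many other nonsurjective functions, and
every one of them has to be generated.

\section{Results} \label{sec:results}

An algebra that is the input of an algorithm is given by finitely many operation tables.
For a relation $\rho \subseteq B^r$, we write $\Pol(\rho)$ for the clone of all operations
on $B$ that preserve $\rho$. Every finitely related clone on a finite set has this form
with $\rho \neq \emptyset$, because finitely many nonempty relations can be replaced with
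their direct product. An operation is \emph{symmetric} if it is invariant under all
permutations of its arguments, and \emph{idempotent} if $f(x,\ldots,x) = x$ for all $x$.

\begin{thm} \label{thm:reduction}
Let $\LL$ be a finite distributive lattice that is not a chain. From a nonempty relation
$\rho$ on a finite set, one can compute a finite unary algebra $\A$ with
$\Con(\A) \cong \LL$ such that the following are equivalent:
\begin{enumerate}
\item $\Comp(\A)$ is finitely generated.
\item $\Pol(\rho)$ is finitely generated.
\end{enumerate}
If $\Pol(\rho)$ contains a symmetric idempotent ternary operation, then so does
$\Comp(\A)$.
\end{thm}

This leads to a dichotomy for distributive congruence lattices.

\begin{thm} \label{thm:dichotomy}
For a finite distributive lattice $\LL$, the following are equivalent:
\begin{enumerate}
\item \label{it:1} $\LL$ is a chain.
\item \label{it:2} $\Comp(\A)$ is finitely generated for every finite algebra $\A$ with
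      $\Con(\A) \cong \LL$.
\item \label{it:3} Finite generation of $\Comp(\A)$ is decidable for finite unary algebras
      $\A$ with $\Con(\A) \cong \LL$.
\item \label{it:4} Finite generation of $\Comp(\A)$ is decidable for finite algebras $\A$
      with $\Con(\A) \cong \LL$ that have a symmetric idempotent ternary basic operation.
\end{enumerate}
\end{thm}

The operation in \eqref{it:4} is a Taylor term. Hence the problem stays undecidable if the
Mal'cev term assumed in \cite{ALM} is replaced with a Taylor term. We make no claim about
algebras with a Mal'cev term.

\begin{cor} \label{cor:bound}
Let $\LL$ be a finite distributive lattice that is not a chain, and let $b : \N \to \N$ be
computable. Then there is a finite algebra $\A$ with $\Con(\A) \cong \LL$ such that
$\Comp(\A)$ is finitely generated, but not by functions of arity at most $b(|A|)$.
\end{cor}

The proofs are completed in Section~\ref{sec:proofs}. Section~\ref{sec:lattice} passes
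from algebras to incidence structures. In Sections~\ref{sec:absorbing}
and~\ref{sec:construction} we construct an incidence structure from $\rho$, and in
Sections~\ref{sec:restrict} and~\ref{sec:lift} we show that the construction reflects and
preserves finite generation.

\section{Preliminaries from universal algebra} \label{sec:prelim}

We write $[n] := \{1,\ldots,n\}$. An \emph{incidence structure} $\HH$ consists of disjoint
finite sets of \emph{points} and \emph{blocks}, together called its \emph{elements}, and
an incidence relation, written $v \in \beta$. We require that every point lies in a block
and that every block contains a point. The number of elements is $|\HH|$, and $\HH$ is
\emph{connected} if its bipartite incidence graph is. The points of $\HH^n$ are the
$n$-tuples of points, its blocks are the $n$-tuples of blocks, and incidence is
componentwise.

An $n$-ary \emph{polymorphism} is a map $\HH^n \to \HH$ that sends points to points and
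blocks to blocks and preserves incidence. The set $\Pol(\HH)$ of all polymorphisms contains
the projections and is closed under composition. Like a clone on a finite set, it is
finitely generated if and only if it is generated by members of bounded arity.

For $k \ge 3$, an element of $\HH^k$ \emph{has majority $x$} if at most one of its entries
differs from $x$. The next lemma is the interpolation argument of Baker and Pixley
\cite{BP} with additional parameters.

\begin{lem} \label{lem:interpol}
Let $k \ge 3$ and $l \ge 0$. Let $\DD \subseteq \Pol(\HH)$ be closed under composition and
contain all polymorphisms of arity at most $|\HH|^k$. Let $f \in \Pol(\HH)$ and
$g_1,\ldots,g_l \in \DD$ be $n$-ary. Suppose that some $m \in \DD$ satisfies
\[
   m(g_1(p),\ldots,g_l(p),\bar{x}) = f(p)
\]
for all elements $p$ of $\HH^n$ and all elements $\bar{x}$ of $\HH^k$ with majority $f(p)$.
Then $f \in \DD$.
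\end{lem}

\begin{proof}
By induction on $|P|$, we find for every nonempty set $P$ of elements of $\HH^n$ an
$f_P \in \DD$ that agrees with $f$ on $P$. If $|P| \le k$, we identify the variables $i$
and $j$ of $f$ whenever $p_i = p_j$ for all $p \in P$; at most $|\HH|^k$ variables remain.
Otherwise we choose distinct $p^1,\ldots,p^k \in P$ and set
$f_P := m(g_1,\ldots,g_l,f_{P \setminus \{p^1\}},\ldots,f_{P \setminus \{p^k\}})$.
\end{proof}

\section{Algebras with a prescribed congruence lattice} \label{sec:lattice}

\begin{pro} \label{pro:lattice}
Let $\LL$ be a finite distributive lattice that is not a chain, and let $\HH$ be a
connected incidence structure with at least two points and two blocks. One can compute a
finite unary algebra $\A$ with $\Con(\A) \cong \LL$ such that $\Comp(\A)$ is finitely
generated if and only if $\Pol(\HH)$ is. If $\Pol(\HH)$ has a symmetric idempotent ternary
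member, then so has $\Comp(\A)$.
\end{pro}

\begin{proof}
We represent $\LL$ as the lattice of down-sets of a finite poset $Q$, which is not a chain.
We remove greatest elements from $Q$ as long as this is possible. The removed elements form
a possibly empty chain $C$, and the rest has two distinct maximal elements $a,b$. For each
of $a$ and $b$, the set of strictly larger elements of $Q$ is $C$.

Let $A$ be the set of all $(x_r)_{r \in Q}$ such that $x_a$ is a point, $x_b$ is a block
containing $x_a$, and $x_r \in \{0,1\}$ for $r \neq a,b$. For a down-set $X$, let
$\theta_X$ be the relation of agreeing outside $X$. Let $\KK$ be the clone of all
operations that preserve every $\theta_X$. An operation lies in $\KK$ if and only if, for
every $r$, its $r$-component depends only on the components with index $\ge r$ of its
arguments. The basic operations of $\A$ are the unary members of $\KK$.

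An \emph{$r$-pair} is a pair of elements of $A$ that differ exactly at $r$. By the
assumptions on $\HH$, there are $r$-pairs for all $r$, and the $r$-pairs with $r \in X$
generate $\theta_X$ as an equivalence relation. Let $\theta \in \Con(\A)$ contain a pair
$(x,y)$ with $x_r \neq y_r$, and let $(v,w)$ be an $r'$-pair with $r' \le r$. The map that
sends $z$ to $v$ if $z_r = x_r$, and to $w$ otherwise, lies in $\KK$. Thus
$(v,w) \in \theta$. Consequently, the indices at which some pair in $\theta$ differs form
a down-set $X$, and $\theta = \theta_X$. This proves $\Con(\A) \cong \LL$ and
$\Comp(\A) = \KK$.

Let $f \in \KK$ be $n$-ary. If the $C$-components of its arguments are fixed to a value
$c \in (\{0,1\}^C)^n$, then the $(a,b)$-component of $f$ is a polymorphism $f^c$ of $\HH$.
Every polymorphism arises in this way. If $f = g(g_1,\ldots,g_m)$, then
$f^c = g^{c'}(g_1^c,\ldots,g_m^c)$ for some $c'$. Hence finitely many generators of $\KK$
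yield finitely many generators of $\Pol(\HH)$.

Conversely, let $\Pol(\HH)$ be generated in arity at most $l$, where
$l \ge \max(3,|Q|)$, and let $\DD$ be generated by the members of $\KK$ of arity at most
$l$. One of these takes the $(a,b)$-component from its first argument and each other
component from a separate argument. So it suffices to realize each of these components of a
given $f \in \KK$ by some member of $\DD$.

For $r \neq a,b$, the $r$-component of $f$ is a Boolean combination of tests, each of which
compares one component with index $\ge r$ of one argument with a constant. The tests are
$r$-components of unary members of $\KK$, and the connectives are provided by binary ones.
Next, every $f^c$ is the $(a,b)$-component of a member of $\DD$. If $C = \emptyset$, we are
done. Otherwise let $r$ be the least element of $C$. As we have just seen, some member of
$\DD$ indicates in its $r$-component whether the $C$-components of the arguments equal $c$.
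We combine the $f^c$ by a ternary member of $\KK$ that returns the $(a,b)$-component of its
second or third argument according to the $r$-component of the first one.

For the last assertion, we use the majority operation of $\{0,1\}$ in all components other
than $a$ and $b$.
\end{proof}

\section{Adjoining an absorbing element} \label{sec:absorbing}

Until the end of Section~\ref{sec:lift}, we fix a finite set $B$ and a nonempty relation
$\rho \subseteq B^r$. Let $B_\bot := B \cup \{\bot\}$ with a new element $\bot$. The
\emph{support} of a tuple over $B_\bot$ is the set of positions whose entry is not $\bot$.
Let $\CC$ consist of all operations
\[
  g(x_1,\ldots,x_n) =
  \begin{cases}
     h(x_{j_1},\ldots,x_{j_m}) & \text{if } x_{j_1},\ldots,x_{j_m} \in B, \\
     \bot & \text{otherwise,}
  \end{cases}
\]
where $m \ge 1$, $h \in \Pol(\rho)$, and $j_1,\ldots,j_m \in [n]$ are distinct. Then $\CC$
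is a clone on $B_\bot$. The operation $g$ depends exactly on the arguments in the nonempty
set $J(g) := \{j_1,\ldots,j_m\}$, and so we will also apply it to families indexed by
$J(g)$. The clone $\CC$ contains the operation $\lhd$ given by $x \lhd y := x$ for
$y \in B$, and $x \lhd \bot := \bot$. We define
\begin{align*}
  \rho_1 &:= \rho \cup \{(\bot,\ldots,\bot)\}, \\
  \rho_2 &:= \{ (x,y,z) \in B_\bot^3 \mid z \in B \Leftrightarrow x,y \in B \}, \\
  \rho_3 &:= \{ (x,y,z) \in B_\bot^3 \mid z \in B \Rightarrow x = y \}.
\end{align*}

\begin{lem} \label{lem:absorbing}
The clone $\CC$ consists of the operations that preserve $\rho_1,\rho_2,\rho_3$, $B$ and
$\{\bot\}$. It is finitely generated if and only if $\Pol(\rho)$ is.
\end{lem}

\begin{proof}
The members of $\CC$ clearly preserve the five relations. Let $g$ be any operation that
preserves them. By $\rho_2$, the support of $x$ determines whether $g(x) \in B$, and the
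family $F$ of supports for which this holds satisfies
$X \cap X' \in F \Leftrightarrow X,X' \in F$. Since $g$ preserves $B$ and $\{\bot\}$, the
family $F$ consists of all supersets of some nonempty set $J$. Using $\rho_3$ with a third
tuple of support $J$, we see that $g$ depends only on the arguments in $J$. By $\rho_1$,
its restriction to $B$ preserves $\rho$. Thus $g \in \CC$.

Restriction to $B$ maps generators of $\CC$ to generators of $\Pol(\rho)$. Conversely, let
us extend generators of $\Pol(\rho)$ to $B_\bot$ with $\bot$ absorbing. For $g$ and $h$ as
in the definition of $\CC$, a term for $h$ then yields an operation $g'$ with
$g = (\cdots(g' \lhd x_{j_1}) \cdots) \lhd x_{j_m}$.
\end{proof}

\section{The incidence structure of a relation} \label{sec:construction}

Our structure will have a set $\Sigma$ of special points. A polymorphism whose range
contains $\Sigma$ will induce a member of $\CC$, and all other polymorphisms will be
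generated in bounded arity, whatever $\rho$ is. We first need a very asymmetric graph on
$\Sigma$, which we choose at random, following Erd\H{o}s and R\'enyi \cite{ER}. A
\emph{sort} is an element of $[5]$, and a \emph{scope} is a set of two sorts.

\begin{lem} \label{lem:graph}
One can compute a set $\Sigma = [N]$ with $N \ge \max(r,3)$, a set $G$ of two element
subsets of $\Sigma$, called \emph{gates}, a subset of \emph{plain} gates, and a scope $T_e$
for every gate $e$, with the following properties.
\begin{enumerate}
\item[(G1)] For every scope $T$, every $s \in \Sigma$ lies in at least two plain gates with
            scope $T$.
\item[(G2)] For every scope $T$ and every permutation $c \neq \mathrm{id}$ of $\Sigma$,
            some plain gate with scope $T$ is not in $c(G) := \{c(e) \mid e \in G\}$.
\item[(G3)] At least $N+4$ gates are not plain.
\end{enumerate}
\end{lem}

\begin{proof}
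We give the two element subsets of $[N]$, independently and uniformly, one of twelve
labels: no gate, a nonplain gate with scope $\{1,2\}$, or a plain gate with one of the ten
scopes. The probability of (G1) and (G3) tends to $1$ as $N \to \infty$. A permutation $c$
that moves exactly $j$ elements moves at least $j(N-2)/2$ two element sets. From its orbits
on these sets we can choose at least $j(N-2)/6$ couples $(e,c(e))$ so that no set occurs
twice. For each couple, independently and with probability $1/144$, $e$ is no gate and
$c(e)$ is plain with scope $T$. Hence (G2) fails with probability at most
$10 \sum_{j=2}^N N^j (143/144)^{j(N-2)/6}$, which tends to $0$. So the required objects
exist, and an exhaustive search finds them.
\end{proof}

Applying (G1) to an element other than $s$, we obtain:
\begin{enumerate}
\item[(G4)] For every scope $T$ and every $s \in \Sigma$, some plain gate with scope $T$
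            does not contain $s$.
\end{enumerate}
For a sort $\tau$, let $G_\tau$ be the set of plain gates $e$ with $\tau \in T_e$.

The clone $\CC$ acts componentwise on $Y := B_\bot^\Sigma$. For $e \in G$, let $Y_e$ be the
set of all $y \in Y$ with support $e$. With each gate $e$ we associate a surjective partial
map $\kappa_e$ from $Y$ to a set $D_e$. For a plain gate, $\kappa_e$ is the identity map
of $Y$. The other gates receive the following $N+4$ maps, each of which is used at least
once: the $N$ projections $Y \to B_\bot$; the identity map of the set of constant tuples;
and, for $i = 1,2,3$, the identity map of the set of those $y \in Y$ that have an initial
segment in $\rho_i$.

The sets $Y_e$ and $D_e$ and the domain of $\kappa_e$ are invariant under $\CC$, and
$\kappa_e$ commutes with all members of $\CC$. Each $D_e$ contains the tuple with empty
support, again denoted by $\bot$, and at least one other element.

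\begin{lem} \label{lem:recognize}
Let $h$ be an operation on $Y$ that preserves, for every $e \in G$, the set $Y_e$ and the
relation $\{(y,y') \mid \kappa_e(y), \kappa_e(y') \text{ are defined and equal}\}$. Then $h$
is the componentwise action of a member of $\CC$.
\end{lem}

\begin{proof}
The projections show that $h$ acts in each component by some operation on $B_\bot$. The
constant tuples show that these operations coincide. The common operation preserves
$\rho_1,\rho_2,\rho_3$ because of the last three maps, and it preserves $B$ and $\{\bot\}$
because $h$ preserves $Y_e$. Now Lemma~\ref{lem:absorbing} applies.
\end{proof}

For $X \subseteq D_e$, we put $\hull{X} := X$ if $|X| \le 1$, and $\hull{X} := D_e$
otherwise.

\begin{de} \label{de:H}
The incidence structure $\HH$ has three kinds of points. Each point $v$ comes with sets
$\lambda_e(v) \subseteq D_e$ for $e \in G$.
\begin{itemize}
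\item The \emph{special points} are the $s \in \Sigma$. Here $\lambda_e(s) := D_e$ if
      $s \in e$, and $\lambda_e(s) := \emptyset$ otherwise.
\item The \emph{points of sort $\tau$} are the pairs $(\tau,y)$ with $y \in Y$. Here
      \[
        \lambda_e(\tau,y) :=
        \begin{cases}
           \{\kappa_e(y)\} & \text{if } \tau \in T_e \text{ and } \kappa_e(y)
                             \text{ is defined}, \\
           D_e & \text{if } \tau \notin T_e \text{ and } y \in Y_e, \\
           \emptyset & \text{otherwise.}
        \end{cases}
      \]
\item The \emph{wild points} are the families $w = (X_e)_{e \in G}$ with
      $X_e = \hull{X_e} \subseteq D_e$ such that every $G_\tau$ contains a gate $e$ with
      $X_e = \emptyset$. Here $\lambda_e(w) := X_e$.
\end{itemize}
There are two kinds of blocks.
\begin{itemize}
\item For $e \in G$ and $d \in D_e$, the \emph{$e$-block} $(e,d)$ contains the points $v$
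      with $d \in \lambda_e(v)$.
\item For each $\Gamma \subseteq \Sigma$ that includes no gate, the \emph{free block}
      $\beta_\Gamma$ contains the points in $\Gamma$ and all nonspecial points.
\end{itemize}
\end{de}

If $E \subseteq G$ includes none of the sets $G_\tau$, we write $w_E$ for the wild point
with $\lambda_e(w_E) = D_e$ for $e \in E$, and $\lambda_e(w_E) = \emptyset$ for
$e \notin E$.

\begin{lem} \label{lem:basic}
The structure $\HH$ has the following properties.
\begin{enumerate}
\item \label{it:b1} A block that contains both points of a gate $e$ is an $e$-block.
\item \label{it:b2} A point $v$ has sort $\tau$ if and only if
      $\lambda_e(v) \neq \emptyset$ for all $e \in G_\tau$.
\item \label{it:b3} Every block contains points of every sort, and any two points lie in a
      common block. In particular, $\HH$ is connected.
\end{enumerate}
\end{lem}

\begin{proof}
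Items \eqref{it:b1} and \eqref{it:b3} and the ``only if''-direction of \eqref{it:b2} are
immediate from the definition. The condition in \eqref{it:b2} fails for wild points by
definition, and for special points by (G4). For a point $(\tau',y)$ with
$\tau' \neq \tau$, we take two plain gates whose scope contains $\tau$ but not $\tau'$. At
least one of them is not the support of $y$.
\end{proof}

For an $m$-ary $g \in \CC$, we define its \emph{lift} $\hat{g} : \HH^m \to \HH$. On points,
we set $\hat{g}(s,\ldots,s) := s$ for $s \in \Sigma$, and
$\hat{g}((\tau,y_1),\ldots,(\tau,y_m)) := (\tau,g(y_1,\ldots,y_m))$. Every other tuple $v$
of points is sent to the wild point with
\begin{equation} \label{eq:lift}
   \lambda_e(\hat{g}(v)) = \hull{g(\lambda_e(v_1) \times \cdots \times \lambda_e(v_m))}
\end{equation}
for all $e \in G$; this is a wild point by Lemma~\ref{lem:basic}\eqref{it:b2}. On blocks,
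we set $\hat{g}((e,d_1),\ldots,(e,d_m)) := (e,g(d_1,\ldots,d_m))$. Every other tuple of
blocks is sent to $\beta_\Gamma$, where $\Gamma$ is the set of special points common to its
entries; $\Gamma$ includes no gate by Lemma~\ref{lem:basic}\eqref{it:b1}.

\begin{lem} \label{lem:lift}
Equation \eqref{eq:lift} holds for every tuple $v$ of points for which all $\lambda_e(v_i)$
are nonempty, and $\hat{g}$ is a polymorphism. If $g$ is symmetric and idempotent, then so
is $\hat{g}$.
\end{lem}

\begin{proof}
If all $v_i$ have the same sort $\tau \in T_e$, then \eqref{eq:lift} holds because $g$
commutes with $\kappa_e$. If they have the same sort $\tau \notin T_e$, or are the same
special point, then the left hand side is $D_e$ and the right hand side is
$\hull{g(D_e^m)}$. These sets agree: $g(d,\ldots,d)$ has the same support as $d$, so $g$ is
not constant on $D_e$. In all other cases, \eqref{eq:lift} is the definition. It follows
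that $\hat{g}$ preserves incidence with tuples of $e$-blocks. For other tuples of blocks
this is clear, and so is the last assertion.
\end{proof}

\section{Restrictions of polymorphisms} \label{sec:restrict}

We call an $n$-ary polymorphism $f$ of $\HH$ \emph{full} if its range contains $\Sigma$.
For a gate $e = \{s,t\}$, a point of $\HH^n$ is \emph{$e$-linked} (for $f$) if it lies in a
block together with a preimage of $s$ and a preimage of $t$.

\begin{pro} \label{pro:full}
For every full $n$-ary polymorphism $f$, there is an $n$-ary $f^* \in \CC$ such that the
following hold with $J := J(f^*)$.
\begin{enumerate}
\item \label{it:f1} If $f(p) = s \in \Sigma$, then $p_j = s$ for all $j \in J$.
\item \label{it:f2} If $f(\pi)$ is an $e$-block $(e,d)$, then for each $j \in J$, $\pi_j$
      is an $e$-block $(e,d_j)$, and $d = f^*((d_j)_{j \in J})$.
\item \label{it:f3} If $p$ is $e$-linked, then $\lambda_e(p_j) \neq \emptyset$ for all
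      $j \in J$, and $f^*$ maps $\prod_{j \in J} \lambda_e(p_j)$ into $\lambda_e(f(p))$.
\end{enumerate}
\end{pro}

\begin{proof}
A \emph{selection} is a family $u = (u^s)_{s \in \Sigma}$ of points of $\HH^n$ with
$f(u^s) = s$. Its $i$th \emph{column} is the map $c_i : s \mapsto u^s_i$. Let $J_u$ be the
set of those $i \in [n]$ for which $c_i$ is the identity map of $\Sigma$.

Let $i \notin J_u$. Then for every scope, some plain gate with this scope lies outside
$c_i(G)$. This is (G2) if $c_i$ is a permutation of $\Sigma$. Otherwise $c_i$ omits a
special point, and we use (G1). So every $G_\tau$ has at least four members outside
$c_i(G)$. A \emph{filler} for $c_i$ is a wild point $w$ with $\lambda_e(w) = D_e$ for all
$e$ in $E := G \cap c_i(G)$. Every block contains a filler, since for each gate $e'$ the
wild point $w_{E \cup \{e'\}}$ exists and lies in all $e'$-blocks and all free blocks.

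For a sort $\tau$ and $y \in Y^n$, a point $p$ of $\HH^n$ is \emph{standard for
$(u,\tau,y)$} if $p_i = (\tau,y_i)$ for $i \in J_u$, and $p_i$ is a filler for $c_i$ for
$i \notin J_u$.

\smallskip
\emph{Claim.} Let $p$ and $p'$ be standard for $(u,\tau,y)$ and $(u',\tau',y')$. Let
$e = \{s,t\}$ be a gate such that $u$ and $u'$ agree at $s$ and at $t$, and
$\lambda_e(\tau,y_i) \cap \lambda_e(\tau',y'_i) \neq \emptyset$ for all $i \in [n]$. Then
$\lambda_e(f(p)) \cap \lambda_e(f(p')) \neq \emptyset$.
\smallskip

We show that for each $i$, the points $u^s_i,u^t_i,p_i,p'_i$ lie in a common block. If
$e' := \{u^s_i,u^t_i\}$ is not a gate, then a free block contains them. Let $e'$ be a gate.
It is the image of $e$ under the $i$th columns of both $u$ and $u'$, so fillers for either
column lie in all $e'$-blocks. If one of $p_i,p'_i$ is not a filler, then $e' = e$, and the
hypothesis provides a suitable $e$-block. Thus $u^s,u^t,p,p'$ lie in a block of $\HH^n$.
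Its image under $f$ contains $s$ and $t$, and is therefore an $e$-block containing $f(p)$
and $f(p')$. This proves the claim.

Taking $p' = p$ and all $e \in G_\tau$, we obtain from Lemma~\ref{lem:basic}\eqref{it:b2}
that $f(p) = (\tau,z)$ for some $z \in Y$. Next, let $y' = y$, and let $u$ and $u'$ differ
in at most one place $s_0$. By (G4), there is a plain gate that avoids $s_0$ and has $\tau$
and $\tau'$ in its scope. For this gate, the claim gives $f(p') = (\tau',z)$. Any two
selections are connected by changes in single places. Hence there is a map $h : Y^n \to Y$
such that
\begin{equation} \label{eq:standard}
   f(p) = (\tau,h(y)) \quad \text{whenever $p$ is standard for } (u,\tau,y).
\end{equation}
For an arbitrary gate $e$, we now use the claim with $u' = u$ and $\tau' = \tau$, once with
$\tau \in T_e$ and once with $\tau \notin T_e$. This shows that $h$ satisfies the
hypotheses of Lemma~\ref{lem:recognize}, and so $h$ is the action of some $f^* \in \CC$.
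Being standard for $(u,\tau,y)$ does not involve the $y_i$ with $i \notin J_u$. Therefore
$J \subseteq J_u$ for every selection $u$. Every preimage of a special point belongs to a
selection, and \eqref{it:f1} follows.

For \eqref{it:f2}, let $\tau$ be a sort, and let $y \in Y^n$ satisfy
$(\tau,y_i) \in \pi_i$ for all $i$. Such $y_i$ exist by Lemma~\ref{lem:basic}\eqref{it:b3}
and can be chosen independently. Since every block contains fillers, $\pi$ contains a point
that is standard for $(u,\tau,y)$, where $u$ is any selection. By \eqref{eq:standard},
\begin{equation} \label{eq:inblock}
   (\tau,f^*(y)) \in (e,d).
\end{equation}
Suppose that $j \in J$ and that $\pi_j$ is not an $e$-block. Then there is a gate
$e' \neq e$ such that $\pi_j$ is an $e'$-block or free. As there are five sorts, we can
choose $\tau \notin T_e \cup T_{e'}$, and then we can choose $y_j \in Y_{e'}$. The support
of $f^*(y)$ is now contained in $e'$, whereas \eqref{eq:inblock} says that it equals $e$.
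This contradiction shows that $\pi_j = (e,d_j)$ for some $d_j$. Finally, we take
$\tau \in T_e$. Then $\kappa_e(y_j) = d_j$ for $j \in J$, and \eqref{eq:inblock} yields
$d = \kappa_e(f^*(y)) = f^*((d_j)_{j \in J})$.

For \eqref{it:f3}, let $\pi$ contain $p$ and preimages $u^s,u^t$ of the two points of $e$.
Then $f(\pi)$ is an $e$-block, and \eqref{it:f2} gives $\lambda_e(p_j) \neq \emptyset$ for
$j \in J$. For each $j \in J$, we choose any $d_j \in \lambda_e(p_j)$ and replace $\pi_j$
with $(e,d_j)$. By \eqref{it:f1}, the new block still contains $p,u^s,u^t$. By
\eqref{it:f2}, its image is $(e,f^*((d_j)_{j \in J}))$, and this image contains $f(p)$.
\end{proof}

Let $f$ be full, let $e = \{s,t\}$ be plain, and let $f(u^s) = s$ and $f(u^t) = t$. Given
$y \in Y^n$, we put $\pi_i := (e,y_i)$ if $(u^s_i,u^t_i) = (s,t)$, and otherwise we let
$\pi_i$ be any block containing $u^s_i$ and $u^t_i$. Items \eqref{it:f1} and \eqref{it:f2}
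give
\begin{equation} \label{eq:read}
   f(\pi) = (e,f^*(y)).
\end{equation}
In particular, $f^*$ is unique.

\begin{pro} \label{pro:down}
If $\Pol(\HH)$ is finitely generated, then so is $\CC$.
\end{pro}

\begin{proof}
Suppose that a composition $f = o(f_1,\ldots,f_m)$ of polymorphisms is full. Then $o$ is
full. Let $j \in J(o^*)$. By Proposition~\ref{pro:full}\eqref{it:f1} for $o$, every preimage
of a special point under $f$ is also a preimage of this point under $f_j$. Thus $f_j$ is
full, and \eqref{eq:read} holds for $f$ and for all these $f_j$ with the same block $\pi$.
Now Proposition~\ref{pro:full}\eqref{it:f2} for $o$ yields
\[
   f^* = o^*((f_j^*)_{j \in J(o^*)}).
\]
By \eqref{eq:read} with constant tuples $u^s,u^t$, the map $f \mapsto f^*$ sends projections
to projections, and it sends $\hat{g}$ to $g$ for every $g \in \CC$. By induction on terms,
$\CC$ is therefore generated by the operations $o^*$, where $o$ runs through the full
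members of a generating set of $\Pol(\HH)$.
\end{proof}

\section{Lifting generators} \label{sec:lift}

We turn to the converse of Proposition~\ref{pro:down}. The first lemma will take care of
the polymorphisms that are not full.

\begin{lem} \label{lem:soft}
Let $k := 2\,|G|\,|\HH| + 2$ and $s_0 \in \Sigma$. There is a $k$-ary polymorphism $m$ such
that $m(\bar{x}) = x$ whenever $\bar{x}$ has majority $x \neq s_0$.
\end{lem}

\begin{proof}
An element of $\HH^k$ with majority $x \neq s_0$ is said to have \emph{colour} $x$, and we
let $m$ send it to $x$. An index $i \in [k]$ is \emph{good} for this element if its $i$th
entry is $x$; all indices but at most one are good. A block of $\HH^k$ is
\emph{$e$-forced} if its colour is an $e$-block, or if both points of $e$ are colours of
points in it. A gate $e$ is \emph{active} at a point $v$ if $v$ lies in an $e$-forced block.

Let $v$ be an uncoloured point, and let $E$ be the set of gates that are active at $v$. If
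$E$ includes no $G_\tau$, we set $m(v) := w_E$. Otherwise we call $v$ \emph{trapped}, and we
choose $\tau$ with $G_\tau \subseteq E$ and, by (G1), a gate $e_0 \in G_\tau$ containing
$s_0$. Since $s_0$ is not a colour, $v$ lies in a block with a colour $(e_0,y)$. We choose
such a block and set $m(v) := (\tau,y)$.

The \emph{witnesses} of a trapped point $v$ are this block and, for every other
$e \in G_\tau$, one coloured block or two coloured points that make $e$ active at $v$. If
$i$ is good for all witnesses, then $v_i$ lies in an $e$-block for each $e \in G_\tau$, and
it lies in $(e_0,y)$. By Lemma~\ref{lem:basic}\eqref{it:b2}, $v_i = (\tau,y) = m(v)$. A
coloured point is its own witness, and the conclusion $v_i = m(v)$ holds for it as well.

Let $\beta$ be a block of $\HH^k$, and let $V$ be the set of values of $m$ at the coloured
and the trapped points of $\beta$. For each value we pick one such point. These points have
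at most $k-2$ witnesses in total. So some index $i$ is good for all of these, and also for
$\beta$ if $\beta$ is coloured. Then $\beta_i$ contains $V$.

If $\beta$ is uncoloured and $V$ includes no gate, we let $m(\beta)$ be the free block
belonging to $V \cap \Sigma$. Otherwise we set $m(\beta) := \beta_i$, which is the colour
of $\beta$ if there is one. It remains to check that $m(\beta)$ contains the values $w_E$
at the other points of $\beta$. This is clear if $m(\beta)$ is free. If $m(\beta)$ is an
$e$-block, then it is the colour of $\beta$, or $e \subseteq V$. In both cases $\beta$ is
$e$-forced, because the special points in $V$ are colours. Hence $e \in E$, and
$w_E \in m(\beta)$.
\end{proof}

The lift of a composition is in general not the composition of the lifts, because
\eqref{eq:lift} forgets everything about a set with more than one element. We repair this
by adding redundant subterms, as one does in the design of hazard-free circuits \cite{Hu}.
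The absorbing element allows us to do so in bounded arity.

\begin{lem} \label{lem:guide}
Let $\CC$ be generated by its members of arity at most $l$, where $l \ge N$. Let
$g \in \CC$ be $n$-ary, and let $J := J(g)$. There is an $n$-ary polymorphism $g^\sharp$,
composed from projections and lifts of arity at most $l$, with the following properties.
\begin{enumerate}
\item \label{it:g1} If $p_j = s \in \Sigma$ for all $j \in J$, then $g^\sharp(p) = s$.
\item \label{it:g2} If $\pi_j = (e,d_j)$ for all $j \in J$, then
      $g^\sharp(\pi) = (e,g((d_j)_{j \in J}))$.
\item \label{it:g3} If $\prod_{j \in J} \lambda_e(p_j)$ is nonempty and $g$ has the constant
      value $d$ on it, then $\lambda_e(g^\sharp(p)) = \{d\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\omega$ be a term for $g$ in operations of arity at most $l$. We may assume that only
variables $x_j$ with $j \in J$ occur in $\omega$. Let $I_1,\ldots,I_M$ be all nonempty
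subsets of $J$ with at most $N$ elements. For such a set $I = \{i_1,\ldots,i_m\}$, let
$\omega_I$ be the term that applies the single $m$-ary operation
$(z_1,\ldots,z_m) \mapsto (\cdots(z_1 \lhd z_2)\cdots) \lhd z_m$ to
$x_{i_1},\ldots,x_{i_m}$. The term
\[
    (\cdots(\omega \lhd \omega_{I_1})\cdots) \lhd \omega_{I_M}
\]
also represents $g$. We obtain $g^\sharp$ by replacing each operation in it with its lift.
Items \eqref{it:g1} and \eqref{it:g2} follow from the definition of the lifts.

In \eqref{it:g3}, Lemma~\ref{lem:lift} shows that the value of every subterm at $p$ has a
nonempty set $\lambda_e$, and that these sets obey \eqref{eq:lift}. If all $\lambda_e(p_j)$
with $j \in J$ are singletons, the assertion follows. Otherwise one of them is $D_e$, which
contains $\bot$, and therefore $d = \bot$. Consider one of the at most $N$ components of
$d$. There is a $j \in J$ such that all members of $\lambda_e(p_j)$ are $\bot$ in this
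component, since otherwise $g$ would take a value that is not $\bot$ there. Let $I$ consist
of one such $j$ for each component. By \eqref{eq:lift}, the value of the lifted subterm
$\omega_I$ at $p$ has $\lambda_e = \{\bot\}$. Since $x \lhd \bot = \bot \lhd x = \bot$, we
obtain $\lambda_e(g^\sharp(p)) = \{\bot\}$.
\end{proof}

\begin{pro} \label{pro:up}
If $\CC$ is finitely generated, then so is $\Pol(\HH)$.
\end{pro}

\begin{proof}
Let $k$ and $l$ be as in Lemmas~\ref{lem:soft} and~\ref{lem:guide}, and let $\DD$ be
generated by all polymorphisms of arity at most $\max(|\HH|^k, l, |G|+4)$. By
Lemmas~\ref{lem:soft} and~\ref{lem:interpol}, $\DD$ contains every polymorphism that is not
full.

Let $f$ be full and $n$-ary, and let $g := (f^*)^\sharp \in \DD$. Comparing
Proposition~\ref{pro:full} with Lemma~\ref{lem:guide}, we find:
\begin{enumerate}
\item[(a)] If $f(p)$ is a special point or an $e$-block, then $g(p) = f(p)$.
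\item[(b)] If $p$ is an $e$-linked point, then $\lambda_e(g(p)) \subseteq \lambda_e(f(p))$.
\end{enumerate}
Indeed, in (b) the nonempty set $\lambda_e(f(p))$ is either $D_e$, in which case there is
nothing to prove, or a singleton, in which case Lemma~\ref{lem:guide}\eqref{it:g3} applies.

For each gate $e$ we define a polymorphism $f_e$ that records which points are $e$-linked.
For a point $p$, let
\[
  f_e(p) :=
  \begin{cases}
     f(p) & \text{if } f(p) \in e, \\
     w_{\{e\}} & \text{if } f(p) \notin e \text{ and $p$ is $e$-linked}, \\
     w_\emptyset & \text{otherwise.}
  \end{cases}
\]
For a block $\pi$, let $\Gamma$ be the set of those points of $e$ that have an $f$-preimage
in $\pi$. We let $f_e(\pi)$ be a fixed $e$-block if $\Gamma = e$, and $\beta_\Gamma$
otherwise. In the first case all points of $\pi$ are $e$-linked, so $f_e$ preserves
incidence. As $N \ge 3$, $f_e$ is not full, and thus $f_e \in \DD$.

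We now colour certain elements of $\HH \times \HH^G \times \HH^3$. For every element $p$ of
$\HH^n$ and every element $\bar{x}$ of $\HH^3$ with majority $f(p)$, the element
\begin{equation} \label{eq:coloured}
    (g(p), (f_e(p))_{e \in G}, \bar{x})
\end{equation}
receives the colour $f(p)$. This is well defined because $\bar{x}$ determines the colour. By
Lemma~\ref{lem:interpol}, it suffices to extend the colouring to a polymorphism $m$.

We write $v_0$ for the first entry of an element $v$. For an uncoloured point $v$, we set
$m(v) := v_0$ if $v_0$ is not special. If $v_0$ is special, we let $m(v)$ be the wild point
with the same sets $\lambda_e$ as $v_0$, which exists by (G4). In both cases, $m(v)$ is not
special and lies in every block that contains $v_0$. For an uncoloured block $\pi$, let
$\Gamma$ be the set of special points that occur as colours of points of $\pi$. We set
$m(\pi) := \pi_0$ if $\Gamma$ includes a gate, and $m(\pi) := \beta_\Gamma$ otherwise. By
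(a), for every block $\pi$, coloured or not, $m(\pi)$ is free or equal to $\pi_0$.

Let $v \in \pi$; we show $m(v) \in m(\pi)$. For uncoloured $v$, this follows from the last
paragraph. If both $v$ and $\pi$ are coloured, then in one of the last three positions both
entries equal the colours, so the colours are incident. Finally, let $v$ be the coloured
point \eqref{eq:coloured}, and let $\pi$ be uncoloured. If $\Gamma$ includes no gate, then
$f(p) \in \beta_\Gamma$. Suppose that $\Gamma$ includes the gate $e = \{s,t\}$. A point with
colour $s$ has $s$ as its first entry, by (a), and also as its entry at position $e$; the
same holds for $t$. Hence $\pi_0$ and the entry of $\pi$ at position $e$ are $e$-blocks. The
latter contains $f_e(p)$, so $f_e(p) \neq w_\emptyset$. Thus $f(p) \in e$, or $p$ is
$e$-linked. In the first case, $f(p)$ lies in every $e$-block. In the second case,
$g(p) \in \pi_0$ and (b) imply $f(p) \in \pi_0$. In both cases, $m(v) \in m(\pi)$.
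\end{proof}

\section{Horn clauses and Minsky machines} \label{sec:horn}

It remains to provide relations to which Theorem~\ref{thm:reduction} can be applied. Let
$\mathcal{R}$ be a finite set of relation symbols of arity $1$, $2$ or $3$. A \emph{Horn
theory} is a finite set $\Theta$ of universally quantified clauses
$\alpha_1 \wedge \cdots \wedge \alpha_m \to \alpha_0$ with $m \ge 0$, where the atoms
$\alpha_i$ are built from variables and symbols in $\mathcal{R}$. The preimage
$\gamma^{-1}M$ of a model $M$ under any map $\gamma$ is a model, and so is any intersection
of models on one set. The empty intersection is the model $\top$ in which all atoms are
true.

We call $\Theta$ \emph{residually bounded} if there is $k \in \N$ such that for every finite
model $M$ and every atom $R(\bar{a})$ that is false in $M$, there is a homomorphism $\gamma$
from $M$ to a model with at most $k$ elements in which $R(\gamma(\bar{a}))$ is false.
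Related properties are known to be undecidable for finitely generated varieties \cite{Mc}
and for Datalog programs \cite{Ry}.

\begin{pro} \label{pro:horn}
From a Horn theory $\Theta$ one can compute a nonempty relation $\rho$ on a finite set such
that $\Pol(\rho)$ is finitely generated if and only if $\Theta$ is residually bounded.
Moreover, $\Pol(\rho)$ contains a symmetric idempotent ternary operation.
\end{pro}

\begin{proof}
Let $B := \{0,1\}^3 \times \{0,1\}^{\mathcal{R}}$, with components $x_1,x_2,x_3$ and $q_R$
for $R \in \mathcal{R}$. We describe a tuple in $B^n$ by its $x_i$-components
$a_i \in \{0,1\}^n$ and by the sets $Q_R \subseteq [n]$ of positions with $q_R = 1$. Let
$g : \{0,1\}^n \to \{0,1\}$, let $M$ be a model of $\Theta$ on the set $\{0,1\}^n$, and let
$J \subseteq [n]$. We define an $n$-ary operation $[g,M,J]$ on $B$. Its $x_i$-component is
$g(a_i)$, and its $q_R$-component is $1$ if and only if $R(a_1,\ldots,a_{ar(R)})$ holds in
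$M$ and $J \subseteq Q_R$. This operation determines $M$.

Let $\rho$ be the direct product of the following nonempty relations on $B$.
\begin{enumerate}
\item[(i)] For $i,j \in [3]$: the pairs $(b,b')$ with $x_i(b) = x_j(b')$.
\item[(ii)] For $R,R' \in \mathcal{R}$: the triples $(b,b',b'')$ with $x_i(b) = x_i(b'')$
      for all $i \le ar(R)$, and $q_R(b) \wedge q_{R'}(b') \le q_R(b'')$.
\item[(iii)] For each clause of $\Theta$, with $R_\nu$ the symbol of $\alpha_\nu$: the tuples
      $(b_0,\ldots,b_m)$ with $\bigwedge_{\nu \ge 1} q_{R_\nu}(b_\nu) \le q_{R_0}(b_0)$ for
      which there is an assignment of the variables in $\{0,1\}$ giving, for all $\nu$ and
      $i \le ar(R_\nu)$, the value $x_i(b_\nu)$ to the $i$th argument of $\alpha_\nu$.
\end{enumerate}
Each $[g,M,J]$ preserves these relations. Conversely, let $f \in \Pol(\rho)$ be $n$-ary. By
(i), its $x_i$-components are $g(a_i)$ for a single function $g$. By (ii) with $R' = R$, its
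$q_R$-component depends only on $\bar{a} = (a_1,\ldots,a_{ar(R)})$ and $Q_R$, and the family
$F(R,\bar{a})$ of those $Q_R$ for which it equals $1$ is upward closed. Again by (ii),
$X \in F(R,\bar{a})$ and $X' \in F(R',\bar{a}')$ imply $X \cap X' \in F(R,\bar{a})$. Hence
there is one set $J$ such that every nonempty $F(R,\bar{a})$ consists of the supersets of
$J$. Let $R(\bar{a})$ hold in $M$ if and only if $F(R,\bar{a}) \neq \emptyset$. Applying
(iii) to arguments all of whose $q$-components are $1$, we see that $M$ is a model. Thus
$f = [g,M,J]$.

The $j$th projection is $[\mathrm{pr}_j,\top,\{j\}]$, and the majority function yields the
symmetric idempotent operation $[\mathrm{maj},\top,\{1,2,3\}]$. Substituting operations
$[g_i,M_i,J_i]$, $i \in [m]$, into an $m$-ary operation $[g,M,J]$ gives
\begin{equation} \label{eq:compose}
  \Big[\, g \circ \gamma, \;\; \gamma^{-1}M \cap \bigcap_{i \in J} M_i, \;\;
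        \bigcup_{i \in J} J_i \,\Big], \quad \text{where } \gamma := (g_1,\ldots,g_m).
\end{equation}

Suppose that $\Pol(\rho)$ is generated in arity at most $k$. By \eqref{eq:compose}, every
model on a set $\{0,1\}^n$ is an intersection of preimages of models with at most $2^k$
elements. Every finite model embeds into its preimage under a surjection from some
$\{0,1\}^n$. Hence $\Theta$ is residually bounded.

Now let $\Theta$ be residually bounded with bound $k$. Replacing the small models with their
preimages under surjections from $\{0,1\}^k$, we can write every model $M$ on $\{0,1\}^n$ as
a finite intersection of models $\gamma_\nu^{-1}M_\nu$, where $M_\nu$ is a model on
$\{0,1\}^k$. The operations $[g,\top,\emptyset]$ are generated by the binary ones among
them. Substituting such operations into $[\mathrm{pr}_1,M_\nu,\emptyset]$, we get an
operation of the form $[g_\nu,\gamma_\nu^{-1}M_\nu,\emptyset]$. Finally,
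$[\mathrm{pr}_1,\top,\{1,2\}]$ combines $[g,M',J']$ and $[g',M'',J'']$ into
$[g,M' \cap M'',J' \cup J'']$. Applying it to the operations just obtained and to
projections, we reach $[g,M,J]$. So $\Pol(\rho)$ is generated in arity at most $\max(k,2)$.
\end{proof}

A \emph{Minsky machine} has finitely many states and two counters. In each state other than
the halting state, it either increments a counter, or it tests a counter for zero,
decrements it if it is positive, and branches accordingly. It is undecidable whether a
Minsky machine started with empty counters halts \cite{Mi}. We may assume that the machine
empties both counters before halting.

\begin{pro} \label{pro:minsky}
From a Minsky machine one can compute a Horn theory that is residually bounded if and only
if the machine halts.
\end{pro}

\begin{proof}
We use binary symbols $\approx$, $S$, $<$ and a ternary symbol $C_q$ for each state $q$. A
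first group of clauses says that $\approx$ is an equivalence relation and that all relations
are invariant under it. Factoring by $\approx$ does not change the truth of any atom. So we
only need to consider models in which $\approx$ is equality. The next clauses are
\begin{gather}
   S(x,y) \wedge S(x,z) \to y \approx z, \qquad
   S(y,x) \wedge S(z,x) \to y \approx z, \label{eq:inj} \\
   S(x,y) \to x < y, \qquad x < y \wedge S(y,z) \to x < z, \notag \\
   C_{\mathrm{start}}(o,o,o), \qquad C_{\mathrm{halt}}(o,o,o) \to S(o,o), \qquad
   o < o \to S(o,o); \notag
\end{gather}
here $o$ is a variable, too. If state $q$ increments the first counter and leads to $q'$, we
add
\[
   C_q(o,x,y) \wedge S(x,x') \to C_{q'}(o,x',y).
\]
If $q$ tests the first counter and leads to $q'$ on zero and to $q''$ otherwise, we add
\[
   C_q(o,o,y) \to C_{q'}(o,o,y), \qquad
   C_q(o,x,y) \wedge o < x \wedge S(x',x) \to C_{q''}(o,x',y).
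\]
The second counter is treated in the same way, using the third argument.

Suppose that the machine halts, and let $K \ge 1$ bound the counters during its run. Let $M$
be a finite model. By \eqref{eq:inj}, the connected components of the digraph $S$ are
directed paths and cycles. If $o = o_0,o_1,\ldots,o_K$ is a directed walk, then by induction
$C_q(o,o_i,o_j)$ holds for every configuration $(q,i,j)$ of the run. Hence $S(o,o)$ holds,
and the component of $o$ is $\{o\}$. So every component has at most $K$ elements.

Given a false atom of $M$, let $X$ be the union of the components of its arguments. To the
substructure on $X$ we add one element $\infty$. Among the atoms that involve $\infty$, we
declare true $\infty \approx \infty$, $S(\infty,\infty)$, and all atoms with a symbol $<$ or
$C_q$. The result is a model: $S$ connects $\infty$ only to itself, and so, if an instance
of a clause has true premises and involves $\infty$, its conclusion is one of the atoms just
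declared true. The map that fixes $X$ and sends all other elements to $\infty$ is a
homomorphism and keeps the given atom false. Thus the theory is residually bounded by
$3K+1$.

Suppose that the machine does not halt. On $\{0,\ldots,n\}$, let $S$ be the successor
relation and $<$ the usual order, and let $C_q(o,x,y)$ hold if and only if $(q,x-o,y-o)$ is a
configuration of the run. This is a model in which $S(0,0)$ is false. Let $\gamma$ be a
homomorphism to a model, and assume $\gamma(i) = \gamma(j)$ with $i < j$. Then
$\gamma(i) < \gamma(i)$, and hence $S(\gamma(i),\gamma(i))$. By \eqref{eq:inj}, $\gamma$ is
constant, and $S(\gamma(0),\gamma(0))$ holds. Therefore only injective homomorphisms keep
$S(0,0)$ false. As $n$ is arbitrary, the theory is not residually bounded.
\end{proof}

\section{The proofs of the theorems} \label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
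From $\rho$ we compute the incidence structure $\HH$ of Definition~\ref{de:H}. By
Lemma~\ref{lem:absorbing} and Propositions~\ref{pro:down} and~\ref{pro:up}, $\Pol(\HH)$ is
finitely generated if and only if $\Pol(\rho)$ is. A symmetric idempotent ternary member of
$\Pol(\rho)$ extends to one of $\CC$, and by Lemma~\ref{lem:lift} it lifts to one of
$\Pol(\HH)$. Since $\HH$ is connected, Proposition~\ref{pro:lattice} provides the algebra
$\A$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:dichotomy} and~\ref{thm:four}]
\eqref{it:1}$\Rightarrow$\eqref{it:2}: Comparable equivalence relations permute. For a
finite algebra with a distributive lattice of permuting congruences, $\Comp(\A)$ is
generated by its ternary members \cite[Corollary~5.3]{Ai00}.

Obviously, \eqref{it:2} implies \eqref{it:3} and \eqref{it:4}.

Now assume that $\LL$ is not a chain. Given a Minsky machine, we apply
Proposition~\ref{pro:minsky}, Proposition~\ref{pro:horn} and Theorem~\ref{thm:reduction} in
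turn. This computes a finite unary algebra $\A$ with $\Con(\A) \cong \LL$ such that
\begin{equation} \label{eq:halts}
   \Comp(\A) \text{ is finitely generated if and only if the machine halts.}
\end{equation}
Hence \eqref{it:3} fails. Moreover, we can find a symmetric idempotent ternary operation in
$\Comp(\A)$. Adding it to the basic operations changes neither $\Con(\A)$ nor $\Comp(\A)$,
and so \eqref{it:4} fails as well. Theorem~\ref{thm:four} is the case $\LL = \mathbb{M}_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bound}]
For each $n$, one can test whether all $n$-ary members of $\Comp(\A)$ are generated by the
members of arity at most $b(|A|)$. Suppose that the corollary is false for $b$. Then, for
the algebras in \eqref{eq:halts}, this test fails for some $n$ exactly when the machine does
not halt. The machines that do not halt would then be recursively enumerable, and the
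halting problem would be decidable.
\end{proof}

\end{document}
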